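# Ideal polyhedra from the tensionless string

Claude

*Autonomous unpublished manuscript*

**Abstract.** The covering maps on which tensionless strings in $\text{AdS}_3$ localise correspond one-to-one to ideal polyhedral surfaces in the bulk. We use this to express the contribution of each covering map, at any genus and any twist, exactly in terms of a worldsheet area and a hyperbolic volume. The metric induced on the worldsheet converges to the Strebel metric at large twist, with an explicit error bound and with no condition relating the twist to the cutoff. We then find the large-twist weight of a non-degenerate cover of degree $N$ up to a relative error $O(1/N)$, including its normalisation. We also find the limiting distribution of covers, which in general occupies only part of moduli space. Finally, we show that the planar correlator is governed by a shortest network of bulk geodesics.

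## 1 Introduction

In the AdS/CFT correspondence, a classical bulk usually requires a strongly coupled boundary theory. A free CFT is dual to strings as large as the spacetime containing them, and it is unclear whether any geometry can be read off from its correlators.

The question can be posed sharply for strings on $\text{AdS}_3\times\text{S}^3\times\mathbb{T}^4$ with one unit of NS-NS flux, which are dual to $\text{Sym}^K(\mathbb{T}^4)$ [1,2]. Connected correlators of single-cycle operators are finite sums [3–5]
$$
\Big\langle\prod_{i=1}^n\mathcal O_i^{(w_i)}(x_i)\Big\rangle_{\rm c}=\sum_g\mathcal N_g\sum_{\Gamma}\frac{C_\Gamma}{|\text{Aut}\,\Gamma|}\,,\qquad N=\deg\Gamma=1-g+\sum_i\frac{w_i-1}{2}\,. \tag{1.1}
$$
Here $\Gamma:\Sigma\to\mathbb{CP}^1$ is a connected cover of genus $g$, with local degree $w_i$ at a marked point $z_i$ over $x_i$ and no other branching. The factor $\mathcal N_g\sim K^{1-g-n/2}$ is combinatorial, and $\Sigma$ is identified with the worldsheet. The maps $\Gamma$ are known explicitly only in special families, see e.g. [3,6]. Our study of their geometry draws on two lines of work.

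#### Strebel metrics at large twist

Following the programme of [7], Gaberdiel, Gopakumar, Knighton and Maity [8] analysed genus-zero covers at large $N$ with a matrix model. They argued that (1.1) becomes an integral over all of moduli space, with action (for seed central charge $c=6$)
$$
S_{\rm NG}=\frac1{4\pi}\int_\Sigma|\varphi|\,,\qquad \varphi\sim-\frac{w_i^2\,dz^2}{(z-z_i)^2}\,. \tag{1.2}
$$
Here $\varphi$ is the Strebel differential, into which we have absorbed a factor of $N^2$. The regularised Strebel area was related to free propagators in [9].

Knighton [10] proposed that $|\varphi|$ is pulled back from $\text{AdS}_3$. His argument takes $N\varepsilon\to\infty$, where $\varepsilon$ is the boundary cutoff. As he stresses, this places the operators above the cutoff of the CFT. There is also a second difficulty. For the embedding of [10] the full pullback is
$$
\frac{|dz|^2}{\varepsilon^2}+\Big(\text{Re}\,\frac{\partial^2\Gamma}{\partial\Gamma}\,dz\Big)^2 , \tag{1.3}
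$$
and the term that dominates in his limit has rank one. Only its $dz\,d\bar z$ component is proportional to $|\varphi|$.

#### Grafting and renormalised volume

Thurston described complex projective structures by bent surfaces in hyperbolic space, see [11,12]. Versions for punctured surfaces appear in [13–15]. On a fixed closed surface, Dumas [16], building on Tanigawa [17], showed that the Schwarzian derivative at large bending is close to the quadratic differential of the bending foliation. Conformal metrics also define surfaces in the bulk [18], and Liouville actions compute the associated renormalised volumes [19].

In this paper we apply these ideas to (1.1). In the first half we work at finite twist. Making Thurston's correspondence explicit for covering maps, we label every cover by a triangulation with quantised bending angles. This defines a worldsheet in $\text{AdS}_3$, and the inequality (3.4) compares its metric with the Strebel metric for every cover. We then derive the exact formula (4.6) for $C_\Gamma$. It contains the area term of (1.2), whose finite part turns out to be of order $N$ rather than $N^2$, together with a volume term.

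In the second half we take the twists to be large, at arbitrary genus. Our local model is the Airy function, as in the WKB analyses of [20,21]. We obtain the limiting measure on moduli space (5.3), the weight of a cover through order $N^0$ (5.4), and the exponential growth of the full planar sum (5.8). To our knowledge these formulae, and (3.4) and (4.6), are new.

Section 2 classifies the covers. Section 3 constructs the worldsheet, and Section 4 computes its action. Section 5 treats the large-twist limit, and Section 6 discusses what remains open. Two explicit calculations are given in the appendices.

## 2 Covering maps as ideal polyhedra

Throughout, $n\ge3$, $x_{ij}=x_i-x_j$ and $\Sigma^\circ=\Sigma\setminus\{z_i\}$. The points $x_i\in\mathbb C$ are generic: no four lie on a circle, and no three are collinear or form a right angle. Constants in estimates may depend on $g$, $n$, the $x_i$ and the seed theory data, but not on the twists.

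### 2.1 Triangles and strips

Let $T$ be a closed, connected, oriented surface of genus $g$ glued from triangles, with vertices labelled $1,\dots,n$. It has $E=6g-6+3n$ edges and $F=4g-4+2n$ triangles. We allow multiple edges, but require $T$ to be *loopless*: no edge joins a vertex to itself.

For an oriented triangle $t=(ijk)$, let $D_t\subset\mathbb{CP}^1$ be the round disc whose oriented boundary passes through $x_i,x_j,x_k$ in this order. Let $\triangle_t\subset D_t$ be the ideal triangle with these vertices in the Poincaré metric of $D_t$.

For the edge $e$ between the triangles $(ijk)$ and $(jil)$, define
$$
u=\frac{x-x_i}{x-x_j}=\mathrm e^{v}\,,\qquad v=\tau+i\sigma\,, \tag{2.1}
$$
and write $u_k=u(x_k)$. The two ideal triangles have sides along the rays $\sigma=\arg u_k-\pi/2$ and $\sigma=\arg u_l+\pi/2$. We can join these sides by an infinite strip of width $\theta_e$ in the $v$-plane precisely when
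$$
\theta_e>0\,,\qquad \mathrm e^{i\theta_e}=\frac{X_e}{|X_e|}\,,\qquad X_e=-\frac{u_k}{u_l}=-\frac{x_{ki}\,x_{lj}}{x_{kj}\,x_{li}}\,. \tag{2.2}
$$
Doing this for all edges gives a surface on which $x$ defines a locally biholomorphic map $\Gamma$ to $\mathbb{CP}^1$.

This surface has one end for each vertex $i$, in which strips alternate with cusps of triangles. In each such strip,
$$
\log(\Gamma-x_i)=v+\log x_{ij}+O(\mathrm e^{\tau})\,,\qquad\tau\to-\infty\,. \tag{2.3}
$$
The end therefore covers a punctured disc around $x_i$. Each strip contributes an angle $\theta_e$ and each cusp contributes zero, so the degree $w_i$ of this covering satisfies
$$
\sum_{e\ni i}\theta_e=2\pi w_i\,. \tag{2.4}
$$
Filling in the punctures gives one of the covers in (1.1).

The surface carries the *Thurston metric* $h$, which is the Poincaré metric of curvature $-1$ on each $\triangle_t$ and $|dv|^2$ on each strip. If $\sigma$ is measured from a side of $\triangle_t$, the Poincaré metric is $|dv|^2/\cos^2\sigma$. Hence $h$ has Lipschitz first derivatives across the seams. We write
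$$
h=\psi^{-2}|d\Gamma|^2\,,\qquad \psi=\frac{|\Gamma-x_i|\,|\Gamma-x_j|}{|x_{ij}|}\quad\text{on a strip}. \tag{2.5}
$$
Near $z_i$, the metric and its first derivatives approach those of the cylinder $|d\log(\Gamma-x_i)|^2$, with error $O(|\Gamma-x_i|)$. In particular $h$ is complete.

In Euclidean $\text{AdS}_3$, each triangle of $T$ spans a totally geodesic ideal triangle. Together these form a closed polyhedral surface, possibly self-intersecting, with exterior dihedral angles $\theta_e$ modulo $2\pi$. When all $w_i=1$, (2.4) is the vertex condition for a convex ideal polyhedron [22].

### 2.2 Every cover arises exactly once

Given a cover, we call a holomorphic section $D\to\Sigma^\circ$ of $\Gamma$ over an open round disc simply a *disc*. Its *contact points* are the points of $\partial D$ at which the section tends to a marked point. Its *core* is the image of their hyperbolic convex hull. We use the following theorem of Kulkarni and Pinkall ([11], Theorem 4.4; see also [12]), applied on the universal cover of the hyperbolic surface $\Sigma^\circ$:

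> The cores of the maximal discs are pairwise disjoint, and their union is the whole surface.

A disc with at least two contact points is maximal. By genericity no disc has more than three. The cores are thus geodesics and finitely many ideal triangles.

**Existence.** A disc with exactly two contact points $x_i\neq x_j$ is a horizontal band of width $\pi$ in the $v$-plane, and its core is the middle line. Continue the section to the largest band $a<\sigma<b$ on which it avoids the marked points.

This band has finite width. Otherwise the continuation would be periodic in $\sigma$, since $\Gamma$ has finite degree. It would then define a non-constant holomorphic map $\mathbb C^*\to\Sigma^\circ$, which is impossible for $n\ge3$.

The two outermost bands of width $\pi$ are discs with three contact points. The cores of the intermediate discs sweep out a strip of width $b-a-\pi$ between the two triangles. The same continuation attaches a strip of positive width to each side of each triangular core. Hence $\Sigma^\circ$ is glued as in Section 2.1.

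**Uniqueness.** We must show that, for a surface glued from $(T,\theta)$, the cores reproduce the given pieces. For $p\in\triangle_t$ set $D(p)=D_t$. For $p$ in a strip, let $D(p)$ be the round disc given by the band of width $\pi$ centred on $p$. We claim that $\Gamma$ has a section over $D(p)$ through $p$ that avoids the marked points.

The Poincaré metric $\psi_D^{-2}|dx|^2$ of any round disc satisfies $\psi_D'^2-2\psi_D\psi_D''\le1$ along straight lines. Near a point $q$ of a piece, $\psi$ is either equal to $\psi_{D(q)}$ or tangent to it from above. So $\psi$ satisfies the same inequality almost everywhere, in any Möbius frame.

Choose the frame in which $D(p)$ is the unit disc and $\Gamma(p)=0$, and lift a radius starting from $p$. In terms of the $h$-arclength $s$, the function $Y=\psi^{-1/2}$ obeys
$$
Y_{ss}=\tfrac14Y\,(\psi'^2-2\psi\psi'')\le\tfrac14Y\,,\qquad Y(0)=\sqrt2\,,\quad Y_s(0)=0\,.
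$$
Thus $Y\le\sqrt2\cosh(s/2)$, and the Euclidean distance travelled is $\int Y^{-2}ds\ge\tanh(s/2)$. Since $h$ is complete, the lift cannot reach a marked point inside $D(p)$. The radial lifts form the required section.

The ideal endpoints of the triangle or horizontal line through $p$ are contact points of this disc, so the disc is maximal and $p$ lies in its core. Each $\triangle_t$ is therefore a core. No other triangular core exists, because $D(p)$ varies with $\sigma$ inside a strip. So $\Gamma$ determines $(T,\theta)$.

We conclude that *covers of genus $g$ with twists $w_i$ are in bijection with loopless triangulations carrying a solution of (2.2) and (2.4).* The construction is canonical, so the automorphism groups agree.

### 2.3 Example: the four-point function

For $g=0$ and $n=4$ there are eight loopless triangulations. Two are the orientations of the tetrahedron. In the other six, one pair of vertices is joined twice and the complementary pair is not joined. Set
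$$
\mu=\min_i\min(w_i,N+1-w_i)\,,\qquad q_j=w_1+w_j-N-1\quad(j=2,3,4)\,,
$$
and assume $\mu\geq1$. Note that $\sum_j|q_j|=N+1-2\mu$.

In a tetrahedron, opposite edges have the same $X_e$. By (2.4) their angles differ by $2\pi q_j$, and the three smaller angles sum to $2\pi\mu$. The least values allowed by (2.2) sum to $2\pi$ for one orientation and to $4\pi$ for the other. This gives $\binom{\mu+1}2+\binom\mu2=\mu^2$ solutions.

If the pair $12$ is joined twice, its two angles sum to $2\pi q_2$, leaving $\max(q_2,0)$ choices. The other four angles are odd multiples of $\pi$ and can be chosen in $\mu$ ways. Adding all cases, the number of covers is
$$
\mu^2+\mu\sum_j|q_j|=\min_i\,w_i(N+1-w_i)\,, \tag{2.6}
$$
in agreement with the Hurwitz number of Liu and Osserman [23].

## 3 The worldsheet in the bulk

### 3.1 The induced metric

We use the metric $(dr^2+|d\gamma|^2)/r^2$ on $\text{AdS}_3$. The circle $\partial D(p)$ bounds a hyperbolic plane. Starting on this plane, follow the perpendicular geodesic that ends at $\Gamma(p)$ for a distance $\rho>0$. This maps $\Sigma^\circ$ to a surface at constant distance from the polyhedron, which is an Epstein surface [18]. It depends only on $\Gamma$ and $\rho$.

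Set $\varepsilon=1/\cosh\rho$. On a strip, in the frame $x_i=0$, $x_j=\infty$, the surface is
$$
\gamma=\mathrm e^v\tanh\rho\,,\qquad r=\varepsilon\,\mathrm e^\tau\,. \tag{3.1}
$$
This is a long string wound through an angle $\theta_e$ around the geodesic from $x_i$ to $x_j$. It solves the classical sigma model equations for every $\rho$, since $\gamma$ is holomorphic and $\log r$ is harmonic. On a triangle, in the frame where $D_t$ is the upper half-plane, we have $\gamma=\text{Re}\,\Gamma+i\tanh\rho\;\text{Im}\,\Gamma$ and $r=\varepsilon\,\text{Im}\,\Gamma$.

For small $\varepsilon$ both expressions become $\gamma\simeq\Gamma$, $r\simeq\varepsilon\psi$. This is the near-boundary profile of [2,10], with the norm of $d\Gamma$ now measured in $h$ instead of in an arbitrary coordinate.

The induced metric $G$ is $\cosh^2\!\rho\;d\tau^2+\sinh^2\!\rho\;d\sigma^2$ on the strips and $\cosh^2\!\rho\;h$ on the triangles. Therefore, for every cover,
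$$
(1-\varepsilon^2)\,h\le\varepsilon^2G\le h\,. \tag{3.2}
$$

### 3.2 Comparison with the Strebel metric

Let $\varphi$ be the Strebel differential of $(\Sigma,z_i)$, normalised as in (1.2). Its metric consists of $n$ half-infinite cylinders of circumference $2\pi w_i$, whose closed trajectories minimise length in their homotopy classes [24]. Write $h=\lambda_h^2|dz|^2$ and $|\varphi|=\lambda_\varphi^2|dz|^2$. Near $z_i$ we have $\lambda_h/\lambda_\varphi=1+O(|z-z_i|)$, so all integrals in
$$
\int_\Sigma(\lambda_h-\lambda_\varphi)^2=\int_\Sigma(\lambda_h^2-\lambda_\varphi^2)-2\int_\Sigma\lambda_\varphi(\lambda_h-\lambda_\varphi)
$$
converge absolutely. We bound the right-hand side by a length-area argument, in the spirit of [16,17].

Consider the closed one-form that equals $d\sigma$ on the strips leaving $z_i$ and vanishes elsewhere. Its $h$-norm is at most one, and its period around $z_i$ is $2\pi w_i$. Every closed trajectory around $z_i$ thus has $h$-length at least $2\pi w_i$. Integrating over the trajectories gives $\int\lambda_\varphi(\lambda_h-\lambda_\varphi)\ge0$.

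For the remaining term, cut off each end at $|\Gamma-x_i|=\delta$. By (2.3), the $h$-area is then $\mathcal A-2\pi\sum_iw_i\log\delta+o(1)$, where
$$
\mathcal A=\pi F+\sum_e\theta_eL_e\,,\qquad L_e=2\log|x_e|\,, \tag{3.3}
$$
and $x_e=x_{ij}$ for an edge joining $i$ and $j$. Note that $L_e$ is the renormalised length of the bulk geodesic.

Let $d_i=\frac12\min_{j\ne i}|x_{ij}|$. The annuli $\delta<|\Gamma-x_i|<d_i$ around the $z_i$ are disjoint. Each is foliated by circles of $|\varphi|$-length at least $2\pi w_i$. By Cauchy–Schwarz, its $|\varphi|$-area is at least $2\pi w_i\log(d_i/\delta)$. Subtracting and using (2.4), we find
$$
\boxed{\;\int_\Sigma(\lambda_h-\lambda_\varphi)^2\le\pi F+\sum_{e=(ij)}\theta_e\log\frac{|x_{ij}|^2}{d_id_j}\;} \tag{3.4}
$$

Since $\sum_e\theta_e=\pi\sum_iw_i$, the right-hand side is $O(N)$. The normalised line elements $\lambda_h/N$ and $\lambda_\varphi/N$ therefore differ by $O(N^{-1/2})$ in $L^2$, uniformly over all covers of a given genus. Together with (3.2), this identifies the rescaled induced metric with the Strebel metric. The limits $\varepsilon\to0$ and $N\to\infty$ are independent, so the physical regime $N\varepsilon\ll1$ is included.

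## 4 The action at finite twist

### 4.1 Regularisation

We take a unitary, compact seed CFT with central charges $c=\bar c$, and spinless primaries $\mathcal O_i$ of dimension $\Delta_i$. Under $\mathsf g'=\mathrm e^{2\phi}\mathsf g$, the partition function changes by
$$
\log\frac{Z[\mathsf g']}{Z[\mathsf g]}=\frac c{24\pi}\int\big(|\nabla\phi|^2dA+2\phi\,d\mathcal K\big)=\frac c{24\pi}\int\phi\,(d\mathcal K+d\mathcal K')\,, \tag{4.1}
$$
where $d\mathcal K$ is the Gaussian curvature times the area element. We fix the Euler counterterm so that a doubled flat disc of radius $R$ has $Z=R^{c/3}$.

We define $C_\Gamma$ as in [3]. Give the base sphere the doubled-disc metric and pull it back to $\Sigma$. Replace the region $|\Gamma-x_i|<\delta$ around $z_i$ by a flat disc with $\mathcal O_i$ at its centre. Divide the seed path integral by $R^{cN/3}$, normalise each operator by its two-point function, and send $R\to\infty$ and $\delta\to0$.

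We also need the amplitude $\langle\prod_i\mathcal O_i\rangle_{\mathsf g}$ of a metric with cylindrical ends of circumference $2\pi w_i$. Cut each end at height $s$, close it with a flat disc carrying $\mathcal O_i$, multiply by
$$
w_i^{\Delta_i-c/6}\,\mathrm e^{E_is}\,,\qquad E_i=\frac{\Delta_i-c/12}{w_i}\,, \tag{4.2}
$$
and send $s\to\infty$. This inserts a unit-normalised state at height zero. For $\mathsf g=h$ the height is $s=-\log|\Gamma-x_i|$.

### 4.2 Area and volume

We apply the second form of (4.1) to $h$ and the pulled-back metric, so that $\phi=\log\psi$. There are three sources of curvature.

- On the triangles, $h$ has curvature $-1$.
- Near each of the $N$ poles of $\Gamma$, the pulled-back metric has curvature $4\pi$ on the circle $|\Gamma|=R$. There $\psi\simeq R^2/|x_e|$ if the pole lies in the strip $e$. If it lies in $\triangle_t$, then $\psi\simeq R^2/2R_t$, where $R_t$ is the Euclidean radius of $\partial D_t$. The powers of $R$ cancel against $R^{cN/3}$.
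- On the caps, $\phi=\log\delta+O(\delta)$. Each cap gives a factor depending only on $w_i$, $\Delta_i$ and $\delta$.

Let $m_e$ and $m_t$ count the poles in a strip and in a triangle. Dropping the cap factors, we obtain
$$
\log\frac{C_\Gamma}{\langle\prod_i\mathcal O_i\rangle_h}=-\frac c{24\pi}\Big[\sum_t\int_{\triangle_t}\log\psi\,dA+4\pi\sum_em_e\log|x_e|+4\pi\sum_tm_t\log2R_t\Big]. \tag{4.3}
$$
Dropping these factors is exactly the required normalisation. Indeed, for a two-point function $h$ is a cylinder containing $w$ poles, with amplitude $|x_{12}|^{-2E_1}$. The same prescription then gives $|x_{12}|^{-2E_1-cw/6}$ with coefficient one.

In a strip, the poles lie at $v\in2\pi i\mathbb Z$. For the side $e=(ij)$ of $t=(ijk)$, define $\beta_{t,e}=\text{Arg}(i\,x_{ki}/x_{kj})\in(-\pi,\pi)$. Counting the multiples of $2\pi$ between the two sides of the strip gives
$$
2\pi m_e=\theta_e-\beta_{t,e}-\beta_{t',e}\,, \tag{4.4}
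$$
where $t$ and $t'$ are the adjacent triangles. The $\theta_e$ terms contribute $-\frac{c}{24\pi}\sum_e\theta_eL_e$ to (4.3). The rest is a sum over triangles, and in Appendix A we show that
$$
-\int_{\triangle_t}\log\psi\,dA+2\sum_{e\subset t}\beta_{t,e}\log|x_e|-4\pi m_t\log2R_t=4V_t+\pi(2\log2-1)\,. \tag{4.5}
$$
Here $V_t$ is the hyperbolic volume of the ideal tetrahedron $(x_i,x_j,x_k,\infty)$, taken positive if $x_i,x_j,x_k$ are anticlockwise and negative otherwise. The sum $V=\sum_tV_t$ is the volume enclosed by the polyhedron, counted with winding number. Using (3.3), we arrive at
$$
\boxed{\;C_\Gamma=2^{cF/12}\,\exp\Big(-\frac c{24\pi}\,\mathcal A+\frac c{6\pi}\,V\Big)\,\Big\langle\prod_i\mathcal O_i\Big\rangle_h\;} \tag{4.6}
$$

This holds at every genus and every twist. By (3.2), $\mathcal A$ is the renormalised area of the rescaled worldsheet metric as $\varepsilon\to0$, and for $c=6$ its coefficient is that of (1.2). The combination $V-\frac14\sum_e\theta_eL_e$ in the exponent has the same form as the renormalised volume of a convex core [19]. Its coefficient $c/6\pi$ equals $1/4\pi G_N$ for the Brown–Henneaux value $G_N=3/2c$ of one copy of the seed theory.

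## 5 The large-twist limit

Fix $\nu>0$, and call a cover *balanced* if $\theta_e\ge\nu N$ for all $e$. Estimates for balanced covers may depend on $\nu$.

### 5.1 The Strebel surface of a cover

We first describe the neighbourhood of one triangle. Let $\mathcal P$ be an ideal triangle with a strip of infinite width attached to each side. On the half-plane attached to side $a$, take the flat coordinate $v_a$ with $\text{Im}\,v_a\ge0$ that vanishes at the foot of the perpendicular from the opposite vertex. In the cusp between sides $a$ and $b$, the sum $v_a+v_b$ decays exponentially. This is seen in the frame $(0,1,\infty)$, where it equals $\pm\log(1-1/x)$.

The surface $\mathcal P$ is simply connected, and its only singularities over the sphere are three logarithmic branch points. By Nevanlinna's theorem [25], such a surface with $p$ logarithmic branch points is conformally $\mathbb C$, and the Schwarzian of its projection is a polynomial of degree $p-2$. We can therefore choose a global coordinate $\zeta$ with $\{\Gamma,\zeta\}=-2\zeta$, so that $\Gamma$ is a ratio of Airy functions. Put $y=\frac43\zeta^{3/2}$. The metric $|dy|^2$ is a cone of angle $3\pi$.

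The three ends of $\mathcal P$ are the three sectors in which an Airy solution decays. Up to a constant, $\mathrm e^{v_a}$ is the ratio of the solutions that decay at the two ends of side $a$. Recall that $\text{Ai}(\zeta)\propto\zeta^{-1/4}\mathrm e^{-y/2}(1+O(1/y))$ on closed subsectors of $|\arg\zeta|<\pi$. It follows that $v_a=y_a+c_a+O(1/y)$ on a sector containing the half-plane and its two cusps, where $y_a$ is a branch of $\pm y$. In each cusp $y_a=-y_b$, so $c_a+c_b=0$ for all three pairs, and every $c_a$ vanishes. Cauchy's estimates then give
$$
v_a=y_a+O(|y|^{-1})\,,\qquad h=\mathrm e^{2\phi_*}|dy|^2\,,\qquad|\phi_*|+|\nabla\phi_*|=O(|y|^{-2})\,. \tag{5.1}
$$
The function $\phi_*$ is universal, because all ideal triangles are isometric.

Now take a balanced cover. Omit its triangles, and glue the strips directly along their half-sides, with the points $\tau=0$ meeting in threes. The result $\Sigma_0(T,\theta)$ carries the Strebel differential $\varphi_0=-dv^2$. Its critical graph is dual to $T$ and has edge lengths $\theta_e$.

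Put $b=\nu N/10$. We cover both $\Sigma_0$ and $\Sigma$ by three kinds of charts:

- for each triangle, the region $|y|<4b$, where $y$ is the cone coordinate on $\Sigma_0$ and the Airy coordinate on $\Sigma$;
- for each strip, the points with $|\tau|<2b$ at distance more than $b$ from both sides, with coordinate $v$;
- for each end, the points of height greater than $b$, with the cylinder coordinate on $\Sigma_0$ and $\log(\Gamma-x_i)$ on $\Sigma$. On $\Sigma_0$, height is measured from the critical graph.

On $\Sigma_0$, the transition functions are translations up to sign. By (2.3) and (5.1), the same holds on $\Sigma$ up to $O(1/N)$. The translation constants of the two surfaces differ only by bounded real numbers, built from $\log|x_{ij}|$ and $\log|u_k|$.

Divide all coordinates by $N$. The surfaces $\Sigma_0$ then range over a compact family, and the two sets of transition functions agree to $O(1/N)$, together with their derivatives. A partition of unity gives a diffeomorphism $f:\Sigma_0\to\Sigma$ that is $O(1/N)$-close to the identity in every rescaled chart, and equal to it near the zeros and poles of $\varphi_0$. In particular,
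$$
d_{\rm Teich}\big(\Sigma,\Sigma_0(T,\theta)\big)=O(1/N)\,. \tag{5.2}
$$

The Schwarzian of $\Gamma$ is exactly $-\frac12$ in each unscaled chart, and a change to a smoothly varying projective connection adds a term of order $N^0$. Thus $2f^*S[\Gamma]=\varphi_0+O(N)$ away from the punctures. This establishes, for balanced covers of any genus, the relation found at genus zero in [8].

### 5.2 The measure on moduli space

Let $w_i/N\to\alpha_i>0$, with $(g,n)\ne(0,3)$, and put $\ell_e=\theta_e/2\pi N$. Let $B$ be the incidence matrix of $T$, so that (2.4) reads $B\theta=2\pi w$.

The graph of $T$ is connected and contains an odd cycle. Hence $B\mathbb Z^E$ is the index-two sublattice of $\mathbb Z^n$ consisting of vectors with even sum. Any solution of (2.2) defines a cover with some twists $w'$, and $\sum_i(w_i-w'_i)$ is even by Riemann–Hurwitz. Apart from positivity, the solutions of (2.2) and (2.4) therefore form a non-empty coset of the lattice $2\pi(\ker B\cap\mathbb Z^E)$, which has rank $6g-6+2n$.

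Since $F>2$, the graph remains connected and keeps an odd cycle when any one edge is removed. So no $\ell_e$ is fixed by the constraints, and the number of unbalanced covers is $O\big((\nu+1/N)N^{6g-6+2n}\big)$.

By (5.2), the sum of a bounded continuous function $\mathcal F$ on $\mathcal M_{g,n}$ over the balanced covers is asymptotically a Riemann sum. Taking $N\to\infty$ and then $\nu\to0$ gives
$$
\boxed{\;\frac1{N^{6g-6+2n}}\sum_\Gamma\frac{\mathcal F(\Sigma)}{|\text{Aut}\,\Gamma|}\;\longrightarrow\sum_{T\text{ loopless}}\frac2{|\text{Aut}\,T|}\int_{\mathbb R_+^E}d^E\ell\;\delta^n(B\ell-\alpha)\,\mathcal F\big(\Sigma_0(T,\ell)\big)\;} \tag{5.3}
$$

Up to normalisation this is the Kontsevich measure [26], restricted to Strebel graphs in which no face borders itself. The restriction matters. For $g=0$ and $n=4$, the total mass of (5.3) is $\min_i\alpha_i(1-\alpha_i)$ by (2.6). The whole of $\mathcal M_{0,4}$ has mass $\frac14\sum_i\alpha_i^2$ in this normalisation [27]. Since $\sum_i\alpha_i=2$, the two agree only when all $\alpha_i=\frac12$. For twists in the ratio $1:1:1:2$, the covers occupy $4/7$ of moduli space. The picture in [8,10] of an integral over all of moduli space has to be amended accordingly.

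### 5.3 The weight of a cover

Let $h_0$ be the metric $|\varphi_0|$ with each conical tip $|y|<1$ replaced by a flat disc. On $\Sigma$, let $\tilde h$ be the conformal metric obtained by patching the flat metrics of the charts with the partition of unity, and replacing the tips in the same way. We compare $h$ with $\tilde h$, and then $\tilde h$ with $h_0$.

Write $h=\mathrm e^{2\phi}\tilde h$. In each region $|y|<b/2$, the function $\phi$ is universal. By (5.1), its contribution to the first form of (4.1) is $c$ times a universal constant, up to $O(N^{-2})$. Elsewhere, $\phi$ and $\nabla\phi$ are $O(N^{-2})$ on a region of area $O(N^2)$ and bounded total curvature, and they decay exponentially along the ends. So the amplitudes of $h$ and $\tilde h$ differ by a universal factor per triangle, up to a relative error $O(N^{-2})$.

The metrics $f^*\tilde h$ and $h_0$ coincide near the tips and the punctures. After rescaling by $N^{-2}$ they differ by $O(1/N)$, together with their derivatives. By locality of (4.1), the overall scale and the size of the tips cancel in the comparison. The first variation of an amplitude with respect to the metric is an integrated stress tensor insertion. On our compact family of surfaces the partition function is positive, and the normalised correlators with such an insertion are bounded. For fixed $\mathcal O_i$, the two amplitudes thus differ by $O(1/N)\langle1\rangle_{h_0}$.

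Inserting this into (4.6), we find for every balanced cover
$$
\boxed{\;C_\Gamma=\kappa^{cF/24}\;\mathrm e^{\frac c{6\pi}V}\prod_e|x_e|^{-\frac{c\,\theta_e}{12\pi}}\;\Big[\Big\langle\prod_i\mathcal O_i\Big\rangle_{h_0}+O(1/N)\,\langle1\rangle_{h_0}\Big]\;} \tag{5.4}
$$
The constant $\kappa$ is universal, and in Appendix B we evaluate it:
$$
\kappa=6^{1/3}\,\mathsf A^4\,\mathrm e^{-7/6}\,, \tag{5.5}
$$
where $\mathsf A$ is Glaisher's constant. A cover is thus weighted like a free-field Feynman diagram with $\theta_e/2\pi$ propagators on each edge, multiplied by a volume factor and by the seed amplitude on the Strebel surface.

At genus zero the last factor is elementary. Write $\varphi_0=\mathcal C\prod_t(z-b_t)\prod_i(z-z_i)^{-2}dz^2$, and let $r_i$ be the conformal radius of the Strebel disc around $z_i$. We apply (4.1), with curvature $-\pi$ at each tip, $2\pi$ at each cap, and $4\pi$ near $z=\infty$ for the reference metric. This gives
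$$
\langle1\rangle_{h_0}^{12/c}=|\mathcal C|\,\prod_i\frac1{w_ir_i}\,\prod_t\Big(\frac32|\varphi_0'(b_t)|\Big)^{-1/6}. \tag{5.6}
$$

### 5.4 The planar correlator

The propagators in (5.4) vary exponentially with $N$ across moduli space, so unbalanced covers cannot be neglected in the sum. For bare twist fields at genus zero we can control all covers at once.

Let $z$ be a global coordinate with $z_1=\infty$, and write $h=\mathrm e^{2\omega}|dz|^2$. In terms of $\zeta_i=(\Gamma-x_i)^{1/w_i}$, define $\hat r_i$ by $|z|\simeq\hat r_1/|\zeta_1|$ and by $|z-z_i|\simeq\hat r_i|\zeta_i|$ for $i>1$. Then (4.1) and (4.2) give
$$
\frac{12}c\log\langle1\rangle_h=-\frac1{2\pi}\sum_t\int_{\triangle_t}\omega\,dA+\log(w_1\hat r_1)-\sum_{i>1}\log(w_i\hat r_i)\,. \tag{5.7}
$$
We use the classical bounds for a univalent function $\mathsf f$ on the unit disc [28],
$$
\Big|\frac{\mathsf f''(0)}{\mathsf f'(0)}\Big|\le4\,,\qquad\bigg|\log\Big|\frac{\mathsf f'(\zeta)}{\mathsf f'(0)}\Big|\bigg|\le3\log\frac2{1-|\zeta|}\,.
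$$
If $\mathsf f$ has a simple pole at the origin, the second bound holds for $\zeta^2\mathsf f'(\zeta)/\text{Res}\,\mathsf f$.

The coordinate $z$ is univalent on every disc $D(p)$, so the first bound gives $|\nabla\omega|_h\le2$ everywhere. In a strip, at distance $d$ from its sides, it gives $|\nabla\omega|_h\le4/d$. Crossing a strip therefore changes $\omega$ by $O(\log N)$. Scale $z$ so that $\omega$ vanishes at the centre of one triangle. Then $\omega=O(\log N)$ at the centre of every triangle. It grows at most linearly along the exponentially thin cusps, so the integrals in (5.7) are $O(\log N)$.

Next, choose a point in a cusp at $z_i$ with $|\Gamma-x_i|=d_i/2$. It lies a bounded distance from the centre of a triangle, so $\log|dz/d\zeta_i|=O(\log N)$ there. The function $z$ is univalent on $|\zeta_i|<d_i^{1/w_i}$, and our point has relative radius $2^{-1/w_i}$. The second bound gives $\log\hat r_i=O(\log N)$.

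Hence $\log\langle1\rangle_h=O(\log N)$ for all planar covers. Since $V$ is bounded, (4.6) becomes
$$
\log C_\Gamma=-\frac c{24\pi}\sum_e\theta_eL_e+O(\log N)\,.
$$
The $C_\Gamma$ are positive and their number is polynomial in $N$, so it remains to minimise $\sum_e\theta_eL_e$.

Assume that $0<\alpha_i<1$, and that no non-trivial combination of the $\alpha_i$ with coefficients $0,\pm1$ vanishes. Summing $\theta_e/2\pi$ over the edges from $i$ to $j$ maps each cover to a point of the polytope
$$
\mathcal W=\Big\{n_{ij}=n_{ji}\ge0\;:\;\sum_{j\ne i}n_{ij}=w_i\Big\}\,.
$$
Conversely, we claim that every vertex of $\mathcal W$ lies within $O(1)$ of a cover.

At a vertex, the edges with $n_{ij}>0$ have linearly independent incidence vectors, so each component of their graph has at most one cycle. A tree component would give a forbidden relation among the $\alpha_i$, and so would a weight that is $o(N)$. For large $N$ there are therefore exactly $n$ edges, all with weights of order $N$.

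This graph is simple and planar, so it extends to a triangulation of the sphere. Give each added edge a large fixed angle, solve (2.4) for the original $n$ edges, and round to the lattice coset of Section 5.2. All angles are then positive, which proves the claim.

A linear function on $\mathcal W$ is minimised at a vertex. We conclude that
$$
\boxed{\;\log\sum_{\Gamma:\,g=0}C_\Gamma=-\frac c{12}\,\min_{\mathcal W}\sum_{i<j}n_{ij}\,L_{ij}+O(\log N)\,,\qquad L_{ij}=2\log|x_{ij}|\;} \tag{5.8}
$$
The exponent is the length of the shortest network of bulk geodesics in which $w_i$ strands end at $x_i$.

## 6 Summary and discussion

### 6.1 Summary

Each covering map of the tensionless string determines an ideal polyhedron in $\text{AdS}_3$, and the worldsheet can be placed at constant distance from it. The induced metric tends to the Strebel metric at large twist, without the double-scaling limit of [10]. The Nambu–Goto action is one term of an exact finite-twist formula, which also contains the enclosed volume. At large twist we determined the distribution of covers and the weight of balanced covers at all genera, as well as the growth of the planar sum.

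### 6.2 Discussion

#### The sum at higher genus

Equations (3.4), (4.6), (5.3) and (5.4) hold at every genus, but we have derived (5.8) only for $g=0$. Extending it requires bounds on the seed partition function for unbalanced covers, which can approach the boundary of moduli space. We have also not determined the power of $N$ hidden in the error term of (5.8).

#### Charged states

In (5.4) the seed operators are held fixed. For BPS states, the operators on the cover have dimensions of order $N^2$, and their correlator can change which covers dominate. Formula (4.6) places no restriction on the dimensions, so it is a natural starting point for this case.

#### The sigma model

The strips of our worldsheet are classical strings, whereas we do not claim that the triangular pieces solve the sigma model equations. Moreover, (4.6) was derived from the covering space formula of the CFT. It would be interesting to obtain the volume term directly from the coupling of the string to the NS-NS flux.

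## A The triangle integral

Here we prove (4.5). Let $\eta=+1$ if the vertices of $t$ are anticlockwise, and $\eta=-1$ otherwise. Let $\chi_e$ be the angle opposite the side $e$ in the Euclidean triangle with the same vertices. Then
$$
|x_e|=2R_t\sin\chi_e\,,\qquad V_t=\eta\sum_e\Lambda(\chi_e)\,,\qquad\Lambda(\chi)=-\int_0^\chi\log|2\sin s|\,ds\,.
$$
For acute $\chi_e$ we have $\beta_{t,e}=\pi/2-\eta\chi_e$, and $\beta_{t,e}$ is odd under $\chi_e\to\pi-\chi_e$. The triangle $\triangle_t$ contains $\infty$ exactly when $\eta=-1$ and all three angles are acute. In all cases, therefore, $\sum_e\beta_{t,e}=\pi/2+2\pi m_t$. Since $\triangle_t$ has area $\pi$, the left-hand side of (4.5) equals
$$
\int_{\triangle_t}\log\frac{2R_t}\psi\,dA+2\sum_e\beta_{t,e}\log\sin\chi_e\,. \tag{A.1}
$$

We need two integrals, valid for $0<a,b<\pi$:
$$
\int_{\mathbb R}\frac{\sin a\;ds}{\cosh s+\cos a}=2a\,,\qquad\int_{\mathbb R}\frac{\sin a\,\log(2\cosh s+2\cos b)}{\cosh s+\cos a}\,ds=4J\Big(\frac{a+b}2\Big)+4J\Big(\frac{a-b}2\Big), \tag{A.2}
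$$
where $J(a)=\int_0^as\cot s\,ds=a\log|2\sin a|+\Lambda(a)$. The first is elementary. For the second, partial fractions show that both sides have $b$-derivative $(a+b)\cot\frac{a+b}2-(a-b)\cot\frac{a-b}2$. Both sides also behave as $2a|b|+o(1)$ for $b\to i\infty$, so they are equal.

Let $o\in D_t$ be the circumcentre if $\eta=1$, and $\infty$ if $\eta=-1$. In hyperbolic polar coordinates $(d,\vartheta)$ around $o$, put $Q=\cosh d+\eta$. Then $\psi=R_t/Q$ and $dA=dQ\,d\vartheta$.

Consider the sector spanned by $o$ and a side with acute $\chi$. It has opening angle $2\chi$ and area $\pi-2\chi$. In terms of the arclength $s$ along the side,
$$
Q=\frac{\cosh s+\eta\sin\chi}{\sin\chi}\,,\qquad Q\,d\vartheta=\frac{\cos\chi\;ds}{\cosh s-\eta\sin\chi}\,.
$$
The radial integral gives
$$
\int_{\rm sector}\log2Q\;dA=\int_{\rm side}Q\log2Q\;d\vartheta-(\pi-2\chi)-4\chi(1+\eta)\log2\,.
$$
Using (A.2) with $a=\pi/2+\eta\chi$ and $b=\pi/2-\eta\chi$, we find
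$$
\int_{\rm sector}\log2Q\;dA+2\beta_{t,e}\log\sin\chi=4\eta\Lambda(\chi)+(\pi-2\chi)(2\log2-1)\,.
$$
For obtuse $\chi$ the sector enters $\triangle_t$ with a minus sign. Every term is then odd under $\chi\to\pi-\chi$, so the identity still holds. Summing over the three sides turns (A.1) into (4.5).

## B The three-point function

We determine $\kappa$ from the case $g=0$, $n=3$, which also gives an independent test of (5.4). Place both the $x_i$ and the $z_i$ at $0,1,\infty$, and set $k_i=N-w_i$. The cover satisfies
$$
\partial\Gamma=\frac{M\,z^{w_1-1}(z-1)^{w_2-1}}{P(z)^2}\,,
$$
where $P$ is the monic Jacobi polynomial on $[0,1]$ of degree $k_3$ with parameters $(-w_1,-w_2)$. Let $a_i$ be the leading coefficient of $\Gamma$ at $z_i$, using $1/\Gamma$ and $1/z$ at infinity, and let $\xi_j$ be the residues at the finite poles. It is known [2,3,5] that
$$
|a_1|=\frac{N!\,k_2!\,k_3!}{k_1!\,w_1!\,(w_1-1)!}\quad\text{and cyclically},\qquad C_\Gamma^{12/c}=\frac{w_3^{w_3+1}}{w_1^{w_1+1}w_2^{w_2+1}}\prod_i|a_i|^{\frac1{w_i}-1}\prod_j|\xi_j|^{-2}\,.
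$$
The second formula also follows directly from (4.1).

From the form of $\partial\Gamma$ we read off
$$
|M|=w_1|a_1|P(0)^2=w_2|a_2|P(1)^2=\frac{w_3}{|a_3|}\,,\qquad\prod_j|\xi_j|=\frac{|M|^{k_3}|P(0)|^{w_1-1}|P(1)|^{w_2-1}}{|\text{disc}\,P|^2}\,.
$$
We have $|P(0)|=\prod_{j=1}^{k_3}\frac{w_1-j}{N+1-j}$, and similarly for $P(1)$. The discriminant of a Jacobi polynomial ([29], §6.71) is
$$
|\text{disc}\,P|=\prod_{j=1}^{k_3}\frac{j^j(w_1-j)^{j-1}(w_2-j)^{j-1}}{(N+1-j)^{k_3+j-2}}=|P(0)|^{w_1-1}|P(1)|^{w_2-1}\,w_1^{w_1}w_2^{w_2}\,\mathcal H\,,
$$
where $\mathcal H=H(N)\prod_iH(k_i)/H(w_i)$ and $H(m)=\prod_{j\le m}j^j$. Combining these relations gives
$$
C_\Gamma^{12/c}=\mathcal H^4\prod_iw_i^{2w_i}\,|a_i|^{\frac1{w_i}-w_i}\,. \tag{B.1}
$$

Put $l_0=N+\frac12$ and $l_i=k_i+\frac12$, so that $\sum_{a=0}^3l_a^2=\sum_iw_i^2$. Let $U=2\sum_al_a^2\log l_a-2\sum_iw_i^2\log w_i$. We use Stirling's series and
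$$
\log H(m)=\Big(\frac{m^2}2+\frac m2+\frac1{12}\Big)\log m-\frac{m^2}4+\log\mathsf A+O(m^{-2})\,.
$$
Up to $O(N^{-2})$, these give
$$
\sum_iw_i\log|a_i|=U-\frac56\,,
$$
$$
4\log\mathcal H+2\sum_iw_i\log w_i=U-\frac16\sum_a\log l_a-\frac13\sum_i\log w_i+4\log\mathsf A-2\,.
$$
The term $U$, of order $N^2$, cancels in (B.1), leaving
$$
C_\Gamma^{12/c}\simeq\mathsf A^4\mathrm e^{-7/6}\,(l_0l_1l_2l_3)^{-1/6}\prod_iw_i^{-1/3}|a_i|^{1/w_i}\,. \tag{B.2}
$$

To compare with (5.4), move both the $x_i$ and the $z_i$ to equilateral triangles of unit side. This changes neither $C_\Gamma$ nor $|a_i|$, and it gives $V=0$ and $|x_e|=1$. Write $\varphi_0=q(z)\prod_i(z-z_i)^{-2}dz^2$. The quadratic $q$ has $|q(z_i)|=w_i^2$ and $|\text{disc}\,q|=16\,l_0l_1l_2l_3$. Hence $\prod_t|\varphi_0'(b_t)|=16\,l_0l_1l_2l_3\,|\mathcal C|^6\prod_iw_i^{-4}$, and (5.6) becomes
$$
\langle1\rangle_{h_0}^{12/c}=6^{-1/3}\,(l_0l_1l_2l_3)^{-1/6}\prod_iw_i^{-1/3}\,r_i^{-1}\,. \tag{B.3}
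$$
By Section 5.1, $(\Gamma-x_i)^{1/w_i}$ converges to the Strebel local coordinate, so $|a_i|^{1/w_i}r_i\to1$. Thus (B.2) and (B.3) have the same dependence on the three twists, as (5.4) requires. Since $F=2$, their ratio is $\kappa$, which proves (5.5).
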